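# Spins of nearly smooth grains stay correlated with velocity and condense on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boltzmann equation for inelastic hard spheres of small roughness is analysed without an ansatz for the distribution function. We prove that a homogeneous cooling state exists. For every inelasticity, spin and velocity remain preferably perpendicular as the roughness tends to zero, and a speed-weighted correlation factor obeys explicit two-sided bounds. For weak inelasticity, all but a small fraction of the grains acquire exactly the same angular speed in this limit. Under a mild condition on the spin kurtosis we also obtain the exact first-order law for the unweighted correlation factor. It differs from the predictions of the standard closures.

---

A freely cooling gas of rough grains lacks several properties that equilibrium guarantees. Its two temperatures differ [1], its velocities are not Maxwellian [2], and the angle $\Theta$ between the velocity and the spin of a grain is not random. The last effect was studied by Brilliantov, Pöschel, Kranz and Zippelius [3,4]. From a Gaussian ansatz with one correction term, supported by simulations, they found that $K=\langle\cos^2\Theta\rangle$ does not return to $1/3$ when the roughness vanishes:

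$$\lim_{\varepsilon_t\to1}K\approx\frac13-\frac38\,\frac{1-\varepsilon_n}{7-\varepsilon_n}.\tag1$$

Later theories retain more terms of the expansion about a Maxwellian [2,5–7]. Exact moments are known for Maxwell particles, whose collision rate is independent of velocity [8]. Goldhirsch, Noskowicz and Bar-Lev [9] treated the spin as a slow variable, an idea we also use. Their formal expansion in small inelasticity and roughness gives a strongly non-Maxwellian spin distribution. To our knowledge, rigorous results on the hard-sphere cooling state are confined to smooth particles [10].

In this Letter we take the limit of vanishing roughness in the full hard-sphere Boltzmann equation. We prove that the limit is singular. For weak inelasticity its spin distribution is concentrated on a sphere, far from the Maxwellian about which the closures expand.

*Model*— The grains have unit mass, radius $a$ and moment of inertia $qa^2$. As in [3], the coefficients of normal and tangential restitution are $\varepsilon_n\in[0,1)$ and $\varepsilon_t$, with $\varepsilon_t=1$ for smooth spheres. Put

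$$\eta=\frac{1+\varepsilon_n}2,\qquad d=1-\varepsilon_n,\qquad \tau=\frac{1-\varepsilon_t}{2(1+q)} .$$

The state of a grain is $z=(v,s)\in\mathbb R^6$, where $v$ is the velocity and $s=q\tau a\,\omega$ the scaled angular velocity. We write $\sigma=|s|$, $e=s/\sigma$ and $Y=(\hat v\cdot e)^2-\frac13$.

Let the partner be $z_2$ and the contact normal $n$. With $u=v-v_2$ and $S=s+s_2$, the collision rule is

$$v'=v-\delta,\qquad \delta=\eta(u\cdot n)n+q\tau u_\perp+n\times S,\qquad s'=s-\tau S_\perp+q\tau^2\,n\times u,\tag2$$

where $\perp$ denotes the part perpendicular to $n$. In suitable time units, the rate-weighted sum over collisions is

$$[\,\cdots]=\Big\langle\int d\Omega\,\cdots\Big\rangle_2,\qquad d\Omega=\frac1\pi\max(-u\cdot n,0)\,dn,\tag3$$

with $\langle\cdot\rangle_2$ the average over partners. We call $\nu=[1]$ the collision frequency and $\Gamma=[\,|n\times e|^2]$ the braking rate.

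A *homogeneous cooling state* (HCS) is a probability law of $z$, invariant under rotations and reflections, that solves the scaled Boltzmann equation

$$\langle\mathcal L\phi\rangle=0,\qquad \mathcal L\phi=[\phi(z')-\phi(z)]+\zeta\,z\cdot\nabla\phi\qquad(\phi\in C^1_c)\tag4$$

for some cooling rate $\zeta$, the partners having the same law. We require $X=\langle|v|^5\rangle$ and $Z=\langle(1+|v|)\sigma^4\rangle$ to be finite, so that (4) extends to test functions of quartic growth. The velocity unit is fixed by $m=\langle|v|\rangle=\sqrt{8/\pi}$, the mean speed of the unit Maxwellian $M$. A *limit state* is a weak limit of the law of $(v,e,\sigma)$ along a sequence of HCS with $\tau\to0$ at fixed $\varepsilon_n$.

A heuristic argument shows what to expect. For small $\tau$ the spin is nearly frozen, and at each collision it kicks the grain sideways by $n\times s$. A grain that spins faster thus moves faster, collides more often and loses spin at a higher relative rate. The angular speeds are drawn together.

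*Results*— Define a function of the speed and the corresponding correlation factor,

$$w(|v|)=\Big[\,2\eta(u\cdot n)(v\cdot n)-\Big(\eta^2(u\cdot n)^2-\tfrac12|n\times s_2|^2\Big)P_2(n\cdot\hat v)\Big],\qquad K_w=\frac{\langle w\cos^2\Theta\rangle}{\langle w\rangle},\tag5$$

where $P_2$ is the Legendre polynomial. We show below that $w>0$ for $v\ne0$. Without orientational correlations, $K_w=1/3$. Throughout, $C$ denotes constants that depend at most on $q$.

**Theorem 1.** *Let $0\le\varepsilon_n<1$. An HCS exists for all sufficiently small $\tau>0$. Every sequence of HCS with $\tau\to0$ has a subsequence that converges to a limit state, together with $K$ and $K_w$. In every limit state $\sigma\le C$, $0<\langle\sigma^2\rangle\le Cd$, and*

$$\frac{2(1-\varepsilon_n)}{3(9-\varepsilon_n)}\;\le\;\frac13-K_w\;\le\;\frac{1-\varepsilon_n}{3(3-\varepsilon_n)}.\tag6$$

The smooth limit is therefore singular for every inelasticity. The limiting spin distribution has bounded support, so the algebraic tails found at finite roughness [7] carry no weight in the limit.

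Let $Q=\langle\sigma^4\rangle/\langle\sigma^2\rangle^2$ be the spin kurtosis of a limit state. A Maxwellian has $Q=5/3$.

**Theorem 2.** *There are $d_0,\sigma_0>0$ such that every limit state with $d\le d_0$ has the following form. All grains with $\sigma\le\sigma_0$ have one and the same value $\sigma=\sigma_*$. The remaining "runaway" grains form a fraction $p\le C\min(d,d^2Q)$ and carry at most a share $CdQ$ of the rotational energy.*

**Theorem 3.** *Along any family of limit states with $d\to0$ and $dQ\to0$, one has $\sigma_*^2=\frac32d+o(d)$ and*

$$K=\tfrac13-\kappa\,(1-\varepsilon_n)+o(1-\varepsilon_n),\qquad 0.0604<\kappa<0.0624 .\tag7$$

*The constant $\kappa$ is independent of $q$ and is given exactly by Eq. (28).*

The condition $dQ\to0$ is an assumption, which we have not derived. It holds whenever the kurtosis stays bounded, as any expansion about a Maxwellian presupposes. Theorems 1 and 2 do not use it, but without it Theorem 2 leaves open the possibility $\sigma_*=0$.

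Equation (1) has slope $1/16=0.0625$, which is close to $\kappa$ but not equal to it. The four-cumulant closure [2,7] can be tested in the same limit. Linearised in the cumulants, and in the notation of [2], its stationarity conditions become

$$3a_{11}^{(0)}=\tfrac d2\big(2+5a_{02}^{(0)}\big),\qquad a_{11}^{(0)}+4a_{00}^{(1)}=-\tfrac d2,\qquad a_{00}^{(1)}=5a_{11}^{(0)} .$$

They give $K-\frac13=\frac3{10}a^{(1)}_{00}=-d/28$ and $Q=20/21$. No distribution has $Q<1$, although this value already points towards a sphere, for which $Q=1$.

*Methods*— An isotropic law is invariant under $v\to-v$ and $s\to-s$ separately. Hence terms odd in $s_2$ drop out of $[\cdots]$, and $\max(|v|,m_2)\le\nu\le|v|+m_2$. The subscript 2 marks moments of the partners. We use

$$\int d\Omega=|u|,\quad \int n\,d\Omega\parallel u,\quad \int nn\,d\Omega=\tfrac14|u|(1+\hat u\hat u),\quad\int(u\cdot n)^2nn\,d\Omega=\tfrac1{12}|u|^3(1+3\hat u\hat u).\tag8$$

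In particular $\Gamma\ge\nu/2$. Collisions dissipate the energy $v^2+\sigma^2/(q\tau^2)$, so every HCS has $\zeta>0$.

In steps 1–3 the partners may come from any isotropic *bath* with $1\le m_2\le2$ and finite $X_2,Z_2$. A law with finite $X,Z$ that solves (4) in this bath, with $\zeta\ge0$, is called *stationary*.

*1. The cooling rate.* For $u\neq0$, $s'$ is a nonzero polynomial in $n$, so $s'=0$ occurs at rate zero. Testing (4) with a cutoff that shrinks to $s=0$ shows that a stationary law has no mass there.

Write $s'=\tilde s-\tau\tilde s_\perp$, where

$$\tilde s=s+\xi_1+\xi_2,\qquad \xi_1=\frac{q\tau^2}{1-\tau}\,n\times v,\qquad \xi_2=-\frac{\tau}{1-\tau}\,(s_{2\perp}+q\tau\,n\times v_2).$$

For $\theta>0$, the function $\ell(s)=\frac12\ln(\theta^2+s^2)$ is strictly subharmonic on every plane. Rotating the partner about $n$ preserves the rate and moves $\xi_2$ around a circle centred at zero. Hence $\mathcal G_\theta=\langle[\ell(\tilde s)-\ell(s+\xi_1)]\rangle\ge0$. Rotating both $n$ and the partner about $v$ gives likewise $[\ell(s+\xi_1)-\ell(s)]\ge0$. For $\tau\le\frac12$, Eq. (4) therefore yields

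$$\zeta\Big\langle\frac{\sigma^2}{\theta^2+\sigma^2}\Big\rangle+\mathcal G_\theta\le\Big\langle\Big[\ln\frac{|\tilde s|}{|s'|}\Big]\Big\rangle\le2\tau\langle\nu\rangle .\tag9$$

Let $\theta\to0$ and put $\tilde e=\tilde s/|\tilde s|$. Then

$$\zeta\le2\tau(m+2),\qquad \zeta\le\tau\langle[\,|n\times\tilde e|^2]\rangle+C\tau^2\langle\nu\rangle .\tag{10}$$

Every HCS thus has $\zeta\le8\tau$. From now on $\zeta\le9\tau$ and $\tau$ is small.

*2. Moments.* We first show that a rapidly spinning grain is rarely scattered to low speed. With $c=v-q\tau u$ we have $|v'|^2\ge|c_\perp-n\times S|^2$. The right side is a polynomial in $n$ with spherical mean $\frac23(c^2+S^2)$. Divided by this mean, these polynomials form a compact family, and each vanishes only on a null set. So the area of $\{n:|v'|\le72\}$ tends to zero as $|S|\to\infty$, uniformly in $c$. By isotropy, partners with $|S|^2\le\sigma$ contribute a rate of at most $C\nu/\sigma$. Hence there is a universal function $\varpi\le1$ with

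$$[1_{|v'|\le72}]\le\varpi(\sigma)\,\nu,\qquad \varpi(\sigma)\to0\quad(\sigma\to\infty).\tag{11}$$

This also holds for $\tau=0$.

Put $E=[\sigma^4+\sigma_2^4+|u|^4]$. Expanding (2) gives $\tau^{-1}\mathcal L\sigma^4\le(36-2\nu)\sigma^4+C\tau E$. Let $\chi(|v|)$ decrease smoothly from 1 at $|v|\le36$ to 0 at $|v|\ge72$. By (11), $\mathcal L(\sigma^4\chi)\le\nu\sigma^4(\varpi-\chi)+C\tau E$. Since $36\le\nu+36\nu\chi$, the function $V=\sigma^4(\tau^{-1}+36\chi)$ obeys

$$\mathcal LV\le-\tfrac12\nu\sigma^4+C\nu+C\tau E .\tag{12}$$

For the velocity we use an estimate of Povzner type [11]. Let $v^0=v-\eta(u\cdot n)n$. The function $I(v,v_2)=\int d\Omega\,(|v^0|^4-|v|^4)$ is locally Lipschitz and homogeneous of degree five. Under $d\Omega/|u|$ the variable $(n\cdot\hat u)^2$ is uniform on $[0,1]$, which gives $I(v,0)\le-\frac9{16}|v|^5$ and $I(0,v_2)\le\frac13|v_2|^5$. Therefore

$$I\le-\tfrac9{16}|v|^5+\tfrac13|v_2|^5+C(|v|^4|v_2|+|v||v_2|^4).$$

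Hölder's inequality and $m_2\le2$ give $\langle|v_2|^4\rangle_2\le CX_2^{3/4}$. For any $\iota>0$ the cross terms thus average to at most $\iota(|v|^5+X_2)+C_\iota$. Also $|v'|^4\le(1+\iota)|v^0|^4+C_\iota(\tau^4|u|^4+|S|^4)$. Taking first $\iota$ and then $\tau$ small, we get

$$\mathcal L|v|^4\le-\tfrac12|v|^5+\tfrac25X_2+C(1+|v|)(1+\sigma^4+Z_2).\tag{13}$$

Averaging (12) and (13) over a stationary law gives

$$X\le\tfrac45X_2+CZ+C(1+m)(1+Z_2),\qquad Z\le C(1+m)(1+\tau Z_2)+C\tau(X+X_2).\tag{14}$$

An HCS has $X=X_2$, $Z=Z_2$ and $m\le2$. Hence $X,Z\le C$.

*3. Existence.* Let $\mathcal K$ be the convex, weakly compact set of isotropic laws with $X\le\Lambda^2$ and $Z\le\Lambda$. For a fixed bath in $\mathcal K$, $\mathcal L$ generates a Markov process. By (12) and (13), $|v|^4+C'V$ is a Lyapunov function for large $C'$. The time averages of the process therefore accumulate at stationary laws with finite $X,Z$. Since $m\le X^{1/5}$, Eq. (14) puts every isotropic stationary law in $\mathcal K$ if $\Lambda$ is large and $\tau\le\Lambda^{-2}$.

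To $F\in\mathcal K$ with mean speed $m$ we assign the rate $\zeta=9\tau\min\{1,\max(2-m,0)\}$ and a bath:

- If $1\le m\le2$, the bath is $F$.
- If $m<1$, mix $F$ with isotropic spinless grains of speed 2 until $m_2=1$.
- If $m>2$, mix $F$ with spinless grains at rest until $m_2=2$.

Map $F$ to the set of stationary laws in $\mathcal K$ for this bath and rate. These sets are nonempty and convex. The graph is closed, because the integrand of (4) is continuous and grows at most linearly. The Kakutani–Fan–Glicksberg theorem [12] then gives a fixed point.

At the fixed point, $m\le1$ would contradict (10). If $m\ge2$, then $\zeta=0$ while collisions strictly reduce the mean energy, which is also impossible. So the bath is $F$ itself, and a change of velocity unit makes $F$ an HCS.

*4. Limit states.* By steps 1 and 2 we can pass to a subsequence along which the laws converge and $\zeta/\tau\to\lambda\le8$. The moment bounds allow us to take the limit in (4). The law of $(v,s)$ is then stationary under (2) with $\tau=\zeta=0$.

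Take $\phi=v^2$, symmetrise over the pair and use (8). With $U=\langle|u|^3\rangle$ this gives

$$\langle\Gamma\sigma^2\rangle=\tfrac14\eta(1-\eta)\,U,\tag{15}$$

so that $0<\langle\sigma^2\rangle\le Cd$. Next take $\phi=\psi(\sigma^2)$ with $\psi\in C_c^2$, and divide (4) by $\tau$ before passing to the limit. The result is $\langle\psi'(\sigma^2)\sigma^2(\lambda-\Gamma)\rangle=0$, that is,

$$\langle\Gamma\,|\,\sigma\rangle=\lambda\quad\text{almost surely on }\{\sigma>0\}.\tag{16}$$

Hence $\langle\nu|\sigma\rangle\le16$, and at least half of the grains with given $\sigma>0$ have $|v|\le32$. The fluxes into and out of this ball balance, so (11) gives $\frac12\le16\varpi(\sigma)$. This proves $\sigma\le C$.

We also need some regularity in $v$. Fix $z,z_2$ and write $\delta=-tn+n\times S$, with $t=-\eta\,u\cdot n>0$. Two normals $n,\bar n$ satisfy

$$(\delta-\bar\delta)\cdot(n-\bar n)=-\tfrac12(t+\bar t)\,|n-\bar n|^2 .$$

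Consider the normals that send $v'$ into a given ball of radius $r$, and let $t_*$ be the supremum of $t$ among them. They lie in a cap of radius $8r/t_*$ and in an equatorial band of width $t_*/(\eta|u|)$. Their total rate is at most

$$Ct_*\min(1,\,r^2/t_*^2,\,r/|u|)\le C\min(r,\,r^{3/2}|u|^{-1/2}).$$

By flux balance and $\nu\ge1$, every ball has probability at most $Cr$. Thus $\langle|u|^{-1/2}\rangle\le C$, and the bound improves to $Cr^{3/2}$. Consequently

$$\sup_v\,\langle|v-v_2|^{-5/4}\rangle_2\le C .\tag{17}$$

In particular there is no mass at $v=0$, so $K$ and $K_w$ converge.

Finally we show that the axis $e$ is frozen even where $\sigma\to0$. Take $\theta=\tau$ in (9), so that $\mathcal G_\tau\le8\tau$. Consider collisions with $\sigma\le R\tau$, with $|v|,|z_2|\le R$, and with $|s_{2\perp}|\ge1/R$. In units of $\tau$, their circles in step 1 have bounded centres and radii bounded above and below. Each contributes at least a constant $c(R)>0$ to $\mathcal G_\tau$. For large $R$, such partners arrive at a rate bounded below, by (15) and (17). Hence the probability of $\sigma\le R\tau$ tends to zero for every $R$.

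It follows that $e'-e$ and $\tilde e-e$ tend to zero in collision measure. Test functions of $(v,e,\sigma)$ are admissible in (4), since there is no mass at $s=0$. So in the limit, the law of $v$ given $(e,\sigma)$ is stationary at frozen spin, including at $\sigma=0$. Moreover, (10) becomes

$$\lambda\le\langle\Gamma\rangle .\tag{18}$$

*5. The sum rule.* Write $v^2Y=v\cdot Av$ with $A=ee-\frac13$, and insert (2) with $\tau=0$. The terms reduce as follows.

- Terms linear in $s_2$ vanish by symmetry. Terms linear in $s$ vanish because $A(n\times s)=-\frac13n\times s$ and $[n]\parallel v$.
- The term quadratic in $s$ is $-\frac13|n\times s|^2$.
- Rotation of the partner about $n$ turns the term quadratic in $s_2$ into $-\frac12|n\times s_2|^2\,n\cdot An$.
- Rotation about $v$ turns $v\cdot An$ into $(v\cdot n)Y$ and $n\cdot An$ into $P_2(n\cdot\hat v)Y$.

Thus $\mathcal L(v^2Y)=-wY-\frac13\Gamma\sigma^2$. Stationarity and (15) give

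$$\langle wY\rangle=-\tfrac1{12}\eta(1-\eta)\,U .\tag{19}$$

Put $y=v_2\cdot n$ and $v_n=v\cdot n=|v|\mu$. The functions $\Phi(v_n)=\langle|v_n-y|^3\rangle_2$ and $\Psi(v_n)=\langle|v_n-y|\,|n\times s_2|^2\rangle_2$ are even and convex. The three terms of $w=w_1-w_2+w_3$ are

$$w_1=\tfrac23\eta\!\int_{-1}^1\! v_n\Phi'\,d\mu,\qquad w_2=\tfrac12\eta^2\!\int_{-1}^1\!(1-\mu^2)\,v_n\Phi'\,d\mu,\qquad w_3=\tfrac14\!\int_{-1}^1\!(1-\mu^2)\,v_n\Psi'\,d\mu,$$

after one integration by parts in $w_2$ and $w_3$. Hence $0\le w_2\le\frac34w_1$ and $w_3\ge0$, so $w>0$ for $v\ne0$.

From (5), (8) and (15) we have

$$\langle w_1\rangle=\tfrac12\eta U,\qquad \langle w_2\rangle=\tfrac14\eta^2\langle|u|^3P_2(\hat u\cdot\hat v)\rangle\le\tfrac14\eta^2U,\qquad \langle w_3\rangle\le\tfrac18\eta(1-\eta)U .$$

Therefore $\frac14\eta(2-\eta)\le\langle w\rangle/U\le\frac18\eta(5-\eta)$. Dividing (19) by $\langle w\rangle$ gives (6) and completes the proof of Theorem 1.

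*6. Response to a small spin.* As $d\to0$, the limit states accumulate at spinless stationary solutions of the elastic Boltzmann equation. Such a solution of finite energy is a Maxwellian or a point mass [13]. The bath therefore tends to $M$, and $\langle\nu\rangle\to\bar\nu=4/\sqrt\pi$, $U\to8\bar\nu$.

Fix $e$, and let $T_\sigma\phi=[\phi(v')]/\nu$ describe one collision of a grain with frozen spin $\sigma e$. Write $\bar T$ for the case $d=\sigma=0$ with bath $M$. We follow the stability method of Keller and Liverani [14]. Let $\|\phi\|_0=\sup|\phi|/(1+|v|)$, let $\|\phi\|_i=\sup|\nabla^i\phi|$ for $i=1,2$, and let $\|\phi\|$ be the sum of the three.

The Jacobian of $v\mapsto v'$ is $J=1-\eta\,nn$. By (8), $[\,|Jc|^2]\le\vartheta^2|c|^2\nu$ for every vector $c$, with $\vartheta^2=13/16$. Hence

$$T_\sigma|v|\le\vartheta|v|+C,\qquad \|T_\sigma\phi\|_i\le\vartheta\|\phi\|_i+C\sum_{j<i}\|\phi\|_j\quad(i=1,2).\tag{20}$$

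The sum collects the terms in which a derivative falls on the rate or on $1/\nu$. Two derivatives on the rate produce a *grazing term*, an integral over the circle $u\cdot n=0$ with a factor $1/|u|$. This factor is uniformly integrable by (17). For the same reason, if functions $\phi$ of bounded norm converge in $C^0_{\rm loc}$ or $C^2_{\rm loc}$ as $d,\sigma\to0$, then $T_\sigma\phi$ converges in the same sense to $\bar T$ of the limit. Iterating (20) gives

$$\|T_\sigma^N\phi\|\le CN\vartheta^N\|\phi\|+C\|\phi\|_0 .$$

The operator $\bar T$ has a positive kernel and is reversible for $\bar\pi\propto\nu M$. So $\bar T^N\phi\to\bar\pi\phi$ in $L^2(\bar\pi)$. By compactness and the gradient bound, the convergence is uniform for $\|\phi\|\le1$ and $|v|\le R$. For $|v|>R$, Eq. (20) bounds $|T^N_\sigma\phi-\bar\pi\phi|/(1+|v|)$ by $\vartheta^N+C/R$.

Choose $R$ and $N$ large, and then $d$ and $\sigma$ small. This makes $\|T_\sigma^N\phi-\bar\pi\phi\|_0$ as small as we wish, and another $N$ steps give $\|T_\sigma^{2N}\phi-\bar\pi\phi\|\le\frac12\|\phi\|$. Thus $T_\sigma$ has a unique invariant law $\pi_\sigma$, which tends to $\bar\pi$, and

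$$\|T_\sigma^j\phi-\pi_\sigma\phi\|\le C\,2^{-j/2N}\|\phi\| .\tag{21}$$

Conditional averages are given by $\langle\varphi|\sigma\rangle=\pi_\sigma(\varphi/\nu)/\pi_\sigma(1/\nu)$.

If $\psi$ is symmetric about the axis $e$, so is $T_\sigma\psi$. Reflection in the plane of $v$ and $e$ shows that $T_\sigma\psi$ is even in $\sigma$. With $k=n\times e$ we therefore have

$$(T_{\sigma'}-T_\sigma)\psi=\frac1\nu\int_\sigma^{\sigma'}\!d\rho\int_0^\rho\! d\rho'\,\big[(k\cdot\nabla)^2\psi(v')\big]_{s=\rho'e}.\tag{22}$$

Insert this into $(\pi_{\sigma'}-\pi_\sigma)\phi=\sum_{j\ge0}\pi_{\sigma'}(T_{\sigma'}-T_\sigma)T_\sigma^j\phi$. By (21), the series divided by $\sigma'^2-\sigma^2$ converges uniformly and is bounded by $C\|\phi\|$. Each term has a limit as $d,\sigma,\sigma'\to0$, independent of the approach. Hence, for $\varphi=\Gamma$ and for every bounded axisymmetric $\varphi$ with two bounded continuous derivatives,

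$$\frac{\langle\varphi|\sigma'\rangle-\langle\varphi|\sigma\rangle}{\sigma'^2-\sigma^2}\longrightarrow\mathcal R(\varphi).\tag{23}$$

The limit may be computed at $d=\sigma=0$.

*7. Evaluation of the response.* In this step all averages refer to $M$. Put $\mathsf L=\nu(1-\bar T)/\bar\nu$, and let $\psi$ solve $\bar\nu\mathsf L\psi=\varphi-\langle\varphi\rangle$. It exists by (21). Then (22) gives $\mathcal R(\varphi)=\frac12\langle[(k\cdot\nabla)^2\psi(v')]\rangle$.

Reversibility replaces $v'$ by $v$. We then integrate by parts twice along $(k,-k)$ in $(v,v_2)$, a direction that leaves $u\cdot n$ fixed. With $x=u^2/4$, the result is $\mathcal R(\varphi)=\langle b\psi\rangle$, where

$$b=\tfrac12\big[(k\cdot u)^2-2k^2\big]=\Big\langle|u|\Big\{\tfrac13(x-2)-\tfrac14(2x-1)Y(\hat u)\Big\}\Big\rangle_2 .$$

In an elastic collision $v'$ is uniform on the sphere of radius $|u|/2$ about $G=v_2+u/2$. The means of $v'^2Y$ and $v'^4Y$ on this sphere are $G^2Y(\hat G)$ and $G^2(G^2+\frac73x)Y(\hat G)$. Define $\mathcal B(f)=\langle|u|f(x)Y(\hat u)\rangle_2/\bar\nu$ and $B=\mathcal B(1)$. Eliminating $v_2$ by Gaussian integration by parts gives

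$$\bar\nu\mathsf Lv^2=\langle|u|(2x-4)\rangle_2,\quad \mathsf L(v^2Y)=\mathcal B(3x-1),\quad \mathsf L(v^4Y)=\mathcal B\big(\tfrac{38}3x^2-35x+13+\tfrac2x\big).\tag{24}$$

It follows that $b=\bar\nu\mathsf Lh$ and

$$\mathcal R(\varphi)=\langle h\varphi\rangle,\qquad h=\tfrac16(v^2-3)-\tfrac16v^2Y+\tfrac1{12}\mathsf L^{-1}B .\tag{25}$$

On functions of the form $f(|v|)Y$ we use the scalar product $(\phi,\psi)=\frac{45}4\langle\phi\psi\rangle$, so that $(Y,Y)=1$. The Sonine functions $H_l=v^2L_l^{5/2}(v^2/2)Y$ form an orthogonal basis. Mehler's formula gives $\langle H_l|u\rangle=2^{-l}xL_l^{5/2}(x)Y(\hat u)$, and under the weight $|u|/\bar\nu$ the variable $x$ has density $xe^{-x}$. With $(\cdot)_l$ the rising factorial,

$$N_l=(H_l,H_l)=\frac{15\,(7/2)_l}{l!},\qquad(Y,H_l)=3,\qquad(\mathcal B(x^j),H_l)=\frac{(j+2)!\,(1/2-j)_l}{2^l\,l!}.\tag{26}$$

To bound $\mathsf L^{-1}$ we compare with Maxwell molecules, in the spirit of [15]. For fixed $n$, a collision replaces $v_n$ by the Gaussian variable $y$. The kernel $|v_n-y|$ is conditionally negative definite, and its mean over $y$ is at least $\sqrt{2/\pi}$. Therefore

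$$\tfrac12\big\langle|v_n-y|\,(f(v_n)-f(y))^2\big\rangle\ge\sqrt{2/\pi}\;\mathrm{Var}f .$$

Integration over $v_\perp$ and $n$ gives $\mathsf L\ge(1-\Pi)/\sqrt2$, where $\Pi$ is the average over $n$ of the conditional expectation given $v_\perp$. The Hermite generating function shows that $H_l$ is an eigenfunction of $\Pi$, with eigenvalue

$$\tfrac12\int_0^1(1-\mu^2)^{l+1}(2-3\mu^2)\,d\mu .$$

This equals $7/15$ for $l=0$ and $44/105$ for $l=1$, and it is below $16/35$ for $l\ge2$. On this space of functions, then,

$$0\le\mathsf L^{-1}\le\tfrac{15\sqrt2}8<\tfrac83 .\tag{27}$$

*8. Condensation.* In the bath $M$ we have $\Gamma=\frac23\nu-\frac14\bar\nu B$, $\langle\nu(v^2-3)\rangle=\bar\nu/2$ and $(B,v^2Y)=2$. Jensen's inequality gives $(B,B)\le6/\bar\nu^2=3\pi/8$, so $(B,\mathsf L^{-1}B)\le\pi$ by (27). Hence

$$\mathcal R(\Gamma)=\bar\nu\Big\{\frac1{18}+\frac{4-(B,\mathsf L^{-1}B)}{540}\Big\}>0 .$$

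By (23) there are $d_0$ and $\sigma_0$ such that $\gamma(\sigma)=\langle\Gamma|\sigma\rangle$ is strictly increasing on $[0,\sigma_0]$ in every limit state with $d\le d_0$. Equation (16) then allows at most one value of $\sigma$ in $(0,\sigma_0]$. If there is mass at $\sigma=0$, Eqs. (16) and (18) give $\gamma(0)\ge\lambda$, and no value in $(0,\sigma_0]$ is allowed. In either case a single value $\sigma_*$ remains. The bounds on the runaways follow from $\langle\sigma^2\rangle\le Cd$ and Markov's inequality. This proves Theorem 2.

*9. The unweighted correlation factor.* Let $dQ\to0$, so that $p=o(d)$. By (15), $\sigma_*>0$. Hence $\lambda=\gamma(\sigma_*)\to\frac23\bar\nu$ and $\sigma_*^2=\frac32d+o(d)$.

We cannot apply (23) to $Y$ directly, because $Y$ is discontinuous at $v=0$. Using smooth radial cutoffs and a small fixed $r$, split $Y=Y_1+Y_2+Y_3$, with supports in $|v|\ge r$, $\sigma_*\le|v|\le2r$ and $|v|\le2\sigma_*$. The law $\pi_0$ is isotropic, so $\langle Y_1|\sigma_*\rangle/\sigma_*^2\to\langle hY_1\rangle_M$. We show that the other two parts are negligible.

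Since $\langle\nu|\sigma\rangle\le16$, runaway partners have relative rate at most $Cp=o(\sigma_*^2)$. Their weight in the grazing term is at most $Cp^{1/5}$, by (17) and Hölder's inequality.

For all other partners, and own spin at most $\sigma_*$, we have $|v'-v^0|\le2\sigma_*$ with $v^0=v+tn$. Put $D_\alpha=(\sigma_*+|v|)^{-\alpha}$, so that $D_\alpha(v')\le CD_\alpha(v^0)$. By isotropy, the density of $y$ is at most $\frac12\langle|v_2|^{-1}\rangle_2\le C$. Integration over $n$ and the partner is therefore dominated by $C\,d^3v^0/|v^0-v|^2$. When the rate is included, it is dominated by $C\,d^3v^0/|v^0-v|$. For these partners,

$$[D_{5/2}(v')]+\Big\langle\int dn\,D_{3/2}(v')\Big\rangle_2\le CD_{1/2},\qquad [D_{3/2}(v')]+\Big\langle\int dn\,D_{1/2}(v')\Big\rangle_2\le C\nu .$$

In particular $T_\rho D_{1/2}\le C$ for $\rho\le\sigma_*$, and so $\pi_{\sigma_*}D_{1/2}\le C$. The ball $|v|\le2\sigma_*$ then has probability at most $C\sigma_*^{5/2}+Cp=o(d)$, which disposes of $Y_3$.

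The function $\phi=Y_2/\nu$ satisfies $|\nabla^i\phi|\le C\min(\sigma_*^{-i},\,r^{1/2}D_{i+1/2})$ for $i\le2$. Put $\epsilon=r^{1/2}+o(1)$. Differentiating as in (20) and using the bounds above, we find

$$|T_0\phi|+|\nabla T_0\phi|\le C\epsilon,\qquad T_\rho|\nabla^2\phi|+|\nabla^2T_0\phi|\le C\epsilon(1+D_{1/2}),\qquad\|T_0^2\phi\|\le C\epsilon .$$

Since $\pi_0\phi=0$,

$$\pi_{\sigma_*}\phi=\pi_{\sigma_*}(T_{\sigma_*}-T_0)(\phi+T_0\phi)+(\pi_{\sigma_*}-\pi_0)T_0^2\phi .$$

By (22) and the series bound that follows it, both terms are $O(\epsilon\sigma_*^2)$. Letting $d\to0$ and then $r\to0$ gives $K-\frac13=\frac32d\,\langle hY\rangle_M+o(d)$. With (25), this is the expansion (7) with

$$\kappa=\frac{6-(Y,\mathsf L^{-1}B)}{90}.\tag{28}$$

*10. Bounds on $\kappa$.* Take the trial function $\psi=(22v^2-v^4)Y$, for which $(Y,\psi)=51$. By (24), its residual is

$$\Delta=115B-\mathsf L\psi=\mathcal B\big(\tfrac{38}3x^2-101x+150+\tfrac2x\big).$$

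By (26), $(\Delta,H_l)=2^{-l}c_l$ with

$$l!\,c_l=304\,(-\tfrac32)_l-606\,(-\tfrac12)_l+300\,(\tfrac12)_l+2\,(\tfrac32)_l .$$

Thus $c_0=c_1=0$, $c_2=306$ and $c_3=155$, while $N_2=945/8$ and $N_3=3465/16$. For $l\ge2$ all four terms are positive and $c_{l+1}/c_l\le(l+\frac32)/(l+1)$. Both $c_l/N_l$ and $c_l^2/N_l$ therefore decrease. Bounding the terms with $l\ge3$ by geometric series gives

$$(\Delta,\Delta)=\sum_l\frac{c_l^2}{4^lN_l}\le49.55+\tfrac43\cdot1.74<7.21^2,\qquad 2.2<(Y,\Delta)=\sum_l\frac{3c_l}{2^lN_l}<2.5 .$$

By (27), the operator $\mathsf L^{-1}-\frac43$ has norm at most $\frac43$. Hence

$$\big|\,115\,(Y,\mathsf L^{-1}B)-51-\tfrac43(Y,\Delta)\big|\le\tfrac43\cdot7.21 .$$

This gives $0.385<(Y,\mathsf L^{-1}B)<0.557$. Inserting these bounds into (28) completes the proof of Theorem 3.

*Conclusions*— Within the Boltzmann equation, and with no closure, we have established three properties of nearly smooth granular gases. a) A cooling state exists, and its spin–velocity correlation survives the smooth limit for every inelasticity, within the bounds (6). b) The limiting spin distribution has bounded support, and for weak inelasticity all but a fraction $O(1-\varepsilon_n)$ of the grains share one angular speed. c) If the spin kurtosis is $o(1/(1-\varepsilon_n))$, the slope of $K$ at the elastic point is given by (28) and lies strictly below $1/16$.

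We have not shown that the cooling state is unique or that runaway grains are absent. The sign of the unweighted $K-1/3$ at strong inelasticity also remains unproved. For hydrodynamics, result b) suggests that gradient expansions at roughness much smaller than the inelasticity should start from a spherical shell of spins.
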